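# Good-for-Game QPTL: A Decidability Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good-for-Game QPTL can deny a propositional quantifier access to the future of other propositions. Bellier, Benerecetti, Della Monica, and Mogavero proved that its prenex formulae with only *behavioral* quantifiers are decidable in 2ExpTime and define exactly the ω-regular languages. We classify all prefix classes that mix unrestricted quantifiers with *causal* ones, i.e., those that are behavioral or strongly behavioral w.r.t. each proposition in scope. A class has decidable *satisfiability* iff it defines only ω-regular languages iff it avoids one pattern of three quantifiers and its dual. In particular, the full logic is *undecidable*. *Model checking* obeys a similar dichotomy, and both problems remain 2ExpTime-complete for arbitrary causal prefixes. Prenex form is essential: even with only behavioral quantifiers, one conjunction of quantified formulae makes satisfiability undecidable.

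## I. Introduction

An infinite game between a system and its environment is naturally read as a logical sentence. The environment, *Abelard*, supplies a stream $x$, the system, *Eloise*, answers with a stream $y$, and a temporal formula $\psi(x,y)$ names the winner. Since the work of Büchi and Landweber [8] and Pnueli and Rosner [24], it has been understood that this reading needs care. In *Quantified Propositional Temporal Logic* (QPTL) [27], the sentence $\forall x.\exists y.\,\mathsf G(y\leftrightarrow \mathsf X x)$ is true, although no system can predict its next input.

Several formalisms remove this foresight. The *game quantifier* binds the moves of both players at once. Over ω-words it preserves regularity, as shown by Kaiser [16] and recently revisited by Kuperberg, Niwiński, Parys, and Skrzypczak [17]. *Coordination Logic* [12] and *Behavioral QLTL* [9] quantify over strategies with hierarchically ordered observations. Games given by *dependency matrices* [4] allow more general observations and are undecidable.

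Bellier, Benerecetti, Della Monica, and Mogavero [1] took a compositional route, generalizing Hodges' team semantics [15] so that both players can be restricted. Their logic, *Good-for-Game QPTL* (GFG-QPTL), decorates each quantifier with the propositions whose future it cannot see (*behavioral* dependence), and those whose present is hidden as well (*strongly behavioral* dependence). Their main theorem concerns prenex formulae in which every quantifier is behavioral w.r.t. all propositions and strongly behavioral w.r.t. none. For these, satisfiability and model checking are 2ExpTime-complete, and the definable languages are the ω-regular ones. The approach has since been carried over to first-order logic [2] and to reasoning about plans [3]. To our knowledge, it has remained open how far that theorem extends within GFG-QPTL, and whether the full logic is decidable.

In this article we determine which mixtures of quantifiers with and without foresight are decidable. Call a quantifier *causal*, written $\exists^{\mathsf C}$ or $\forall^{\mathsf C}$, if it sees the future of no proposition, whatever it sees of the present. We show that the only obstruction is the pattern
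$$\forall\;\cdots\;\exists\;\cdots\;\exists^{\mathsf C}$$
and its dual, where the first quantifier is of either kind and the second is unrestricted. We call this pattern a *leak*, since its shape is that of the information-leak example in [1]. Leak-free prefixes have decidable satisfiability and define ω-regular languages. Every prefix class with a leak loses both properties. The leak-free prefixes include those of QPTL, those of the behavioral fragment of [1], and the prefixes $(\forall\,\exists^{\mathsf C})^n$, which express hierarchical synthesis problems as in [9]. For causal prefixes, the 2ExpTime bound survives any mixture of behavioral and strongly behavioral dependencies. We also show that prenex form cannot be dropped from the theorem of [1].

The positive results need two tools. The first is a game whose rounds are governed by a monotone predicate, in the spirit of Parikh's game logic [22], and which generalizes the quantification game of [1]. The second eliminates unrestricted quantifiers by keeping one most dangerous history for each state of a parity automaton. This adapts to parity conditions the lexicographic pruning of runs known for Büchi automata [21], [13].

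The negative results may be unexpected. Each quantifier sees the whole past of the propositions to its left, so a prefix has none of the incomparable observations that make distributed synthesis undecidable [25], [11]. Instead, we show that a leak can simulate counters with resets, to which the budget technique of Mayr [19] applies (see also [10]), and that a conjunction can simulate a Henkin quantifier [14], [6].

## II. Alternating Hodges Semantics

We recall the logic from [1] and put its quantifier rules in a convenient form. As in [1], the axiom of choice is assumed. All proofs are in the appendix.

### A. Good-for-Game QPTL

For a finite set $P\subseteq \mathrm{AP}$ of propositions, let $\mathrm{Val}(P)=\mathbb B^P$ be the set of *valuations* and $\mathrm{Asg}(P)=\mathrm{Val}(P)^\omega$ the set of *assignments*. A *property* is a set $\Psi\subseteq\mathrm{Asg}(P)$, and $\Psi^c$ is its complement. The models of an LTL formula $\psi$ form the property $L(\psi)$.

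A *functor* over $P$ is a map $F\colon \mathrm{Asg}(P)\to\mathbb B^\omega$. When it interprets a fresh proposition $p$, we write $\chi[F]$ for the extension of $\chi$ by $p\mapsto F(\chi)$, and set $F^{-1}\Psi=\{\chi\mid\chi[F]\in\Psi\}$.

A *specification* $\Theta=\langle \mathsf B:P_{\mathsf B};\ \mathsf S:P_{\mathsf S}\rangle$ *mentions* the propositions in $P_{\mathsf B}\cup P_{\mathsf S}$. The set $\mathrm{Fnc}_\Theta(P)$ of *$\Theta$-functors* contains those $F$ for which $F(\chi)(t)$ is determined by the values of $P_{\mathsf S}$ before $t$, the values of $P_{\mathsf B}\setminus P_{\mathsf S}$ up to and including $t$, and all values of the unmentioned propositions. We abbreviate $\langle \mathsf B:\mathrm{AP};\mathsf S:\emptyset\rangle$ by $\mathsf B$ and $\langle \mathsf B:\emptyset;\mathsf S:\mathrm{AP}\rangle$ by $\mathsf S$, and omit the empty specification.

Formulae are built from LTL formulae by $\neg$, $\wedge$, $\vee$, $\exists^\Theta p$, and $\forall^\Theta p$. A proposition already in scope is never quantified again. A *hyperassignment* $\mathfrak X$ over $P$ is a non-empty set of non-empty subsets of $\mathrm{Asg}(P)$. Its *dual* $\overline{\mathfrak X}$ consists of the images of the choice functions on $\mathfrak X$. Its *extension* $\mathrm{ext}_\Theta(\mathfrak X,p)$ consists of the sets $\{\chi[F]\mid\chi\in X\}$, for $X\in\mathfrak X$ and $F\in\mathrm{Fnc}_\Theta(P)$.

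**Definition 1 (Alternating Hodges Semantics [1]).** Let $\alpha\in\{\exists\forall,\forall\exists\}$, and let $\overline\alpha$ be the other flag.

1. For $\psi$ in LTL, $\mathfrak X\models^{\exists\forall}\psi$ if some $X\in\mathfrak X$ is included in $L(\psi)$, and $\mathfrak X\models^{\forall\exists}\psi$ if every $X\in\mathfrak X$ meets $L(\psi)$.
2. $\mathfrak X\models^\alpha\neg\varphi$ if $\mathfrak X\not\models^{\overline\alpha}\varphi$.
3. $\mathfrak X\models^{\exists\forall}\varphi_1\wedge\varphi_2$ if, whenever $\mathfrak X=\mathfrak X_1\uplus\mathfrak X_2$, some non-empty $\mathfrak X_i$ has $\mathfrak X_i\models^{\exists\forall}\varphi_i$.
4. $\mathfrak X\models^{\forall\exists}\varphi_1\vee\varphi_2$ if, for some $\mathfrak X=\mathfrak X_1\uplus\mathfrak X_2$, each non-empty $\mathfrak X_i$ has $\mathfrak X_i\models^{\forall\exists}\varphi_i$.
5. $\mathfrak X\models^{\exists\forall}\exists^\Theta p.\varphi$ if $\mathrm{ext}_\Theta(\mathfrak X,p)\models^{\exists\forall}\varphi$, and $\mathfrak X\models^{\forall\exists}\forall^\Theta p.\varphi$ if $\mathrm{ext}_\Theta(\mathfrak X,p)\models^{\forall\exists}\varphi$.
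6. In the remaining cases, $\mathfrak X\models^\alpha\varphi$ if $\overline{\mathfrak X}\models^{\overline\alpha}\varphi$.

The Double Dualization Theorem of [1] states that $\mathfrak X\models^\alpha\varphi$ iff $\overline{\mathfrak X}\models^{\overline\alpha}\varphi$, for every formula $\varphi$.

The *language* of a formula is $L(\varphi)=\{\chi\mid\{\{\chi\}\}\models^{\exists\forall}\varphi\}$. A sentence is *satisfiable* if its language contains the unique assignment over $\emptyset$. Let $\mathcal K$ be a finite Kripke structure over $P$, with a total transition relation and a non-empty set of initial states, and let $L(\mathcal K)$ be its set of traces. *Universal* model checking asks whether $\{L(\mathcal K)\}\models^{\exists\forall}\varphi$. *Existential* model checking uses the flag $\forall\exists$.

### B. Prefixes as Predicate Transformers

A *predicate* $M$ over a set $Z$ is an upward-closed condition on subsets of $Z$ that is true of $Z$ and false of $\emptyset$. Its dual is given by $\overline M(W)\Leftrightarrow\neg M(W^c)$. For a hyperassignment, $M_{\mathfrak X}(\Psi)$ says that some $X\in\mathfrak X$ is included in $\Psi$. For an assignment, $M_\chi(\Psi)$ says that $\chi\in\Psi$. The unique predicate over $\mathrm{Asg}(\emptyset)$ is denoted by $I$. Both $M_\chi$ and $I$ are self-dual.

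A quantifier of *polarity* $\mathsf Q\in\{\exists,\forall\}$ acts on a predicate over $\mathrm{Asg}(P)$ by
$$(M\cdot \mathsf Q^\Theta p)(\Psi)\iff \mathsf Q F\in\mathrm{Fnc}_\Theta(P).\ M(F^{-1}\Psi).$$
A *prefix over $P$* is a sequence $\wp=\mathsf Q_1^{\Theta_1}p_1\cdots \mathsf Q_n^{\Theta_n}p_n$ with distinct $p_i\notin P$. It acts from left to right, so that
$$(M\cdot\wp)(\Psi)\iff \mathsf Q_nF_n\cdots \mathsf Q_1F_1.\ M(\{\chi\mid\chi[F_1]\cdots[F_n]\in\Psi\}).\tag{1}$$
If $\overline\wp$ is obtained by exchanging the polarities, then
$$(M\cdot\wp)(\Psi)\iff\neg(\overline M\cdot\overline\wp)(\Psi^c).\tag{2}$$

The functors in (1) are quantified in reverse order. This reversal is already known from [2], and the next lemma is a reformulation of the prefix evolution of [1].

**Lemma 1 (Functor Form).** *For all $\mathfrak X$ and $\wp$, there is a hyperassignment $\mathfrak Y$ with $M_{\mathfrak Y}=M_{\mathfrak X}\cdot\wp$ such that, for every $\varphi$, $\mathfrak X\models^{\exists\forall}\wp\varphi$ iff $\mathfrak Y\models^{\exists\forall}\varphi$. For $\psi$ in LTL,*
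$$\mathfrak X\models^{\exists\forall}\wp\psi\iff(M_{\mathfrak X}\cdot\wp)(L(\psi)),\qquad \mathfrak X\models^{\forall\exists}\wp\psi\iff(\overline{M_{\mathfrak X}}\cdot\wp)(L(\psi)).$$

We may therefore allow any property as a matrix, and set $L(\wp\Psi)=\{\chi\mid(M_\chi\cdot\wp)(\Psi)\}$. For prefixes over the same $P$, write $\wp\Psi\equiv\wp'\Psi'$ if $(M\cdot\wp)(\Psi)\Leftrightarrow(M\cdot\wp')(\Psi')$ for all $M$. This equivalence is preserved by prepending quantifiers and, by (2), by dualizing both sides. Let $\Psi_\chi$ be the section of $\Psi$ obtained by fixing its $P$-component to $\chi$.

**Lemma 2 (Pointwise Evaluation).** *Let $\wp$ be a prefix over $P$.*

1. *$\chi\in L(\wp\Psi)$ iff $(I\cdot\wp)(\Psi_\chi)$.*
2. *If no specification in $\wp$ mentions a proposition of $P$, then $\wp\Psi\equiv L(\wp\Psi)$, where the right-hand side has the empty prefix.*
3. *If all quantifiers in $\wp$ are existential (resp., universal), then $(I\cdot\wp)(\Psi_\chi)$ iff $\Psi_\chi$ contains some (resp., every) assignment.*

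Consecutive quantifiers with the same polarity and the same specification $\mathsf B$, $\mathsf S$, or empty act as one quantifier over a variable with a finite alphabet, because substituting their functors into one another preserves that specification. We use such variables freely. In Section IV, alphabet sizes are tacitly rounded up to powers of two, by duplicating edges or tiles and by adding unused letters for existential variables.

### C. Causal Quantifiers and Leaks

**Definition 2 (Uniform Prefix).** The $i$-th quantifier of a prefix over $P$ is *causal* if $\Theta_i$ mentions all of $P\cup\{p_1,\dots,p_{i-1}\}$, and *unrestricted* if it mentions none of them. A prefix is *causal* if all its quantifiers are, and *uniform* if each of them is causal or unrestricted.

A *type* is a word $\tau$ over $\{\exists,\forall,\exists^{\mathsf C},\forall^{\mathsf C}\}$, where undecorated letters stand for unrestricted quantifiers. A formula $\wp\psi$, with $\psi$ in LTL, *has type $\tau$* if $\wp$ arises by replacing each letter with a possibly empty sequence of quantifiers of that kind.

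**Definition 3 (Leak).** A *leak* in a type or in a uniform prefix is a subsequence, not necessarily contiguous, of one of the forms
$$\forall\,\exists\,\exists^{\mathsf C},\qquad \forall^{\mathsf C}\,\exists\,\exists^{\mathsf C},\qquad \exists\,\forall\,\forall^{\mathsf C},\qquad \exists^{\mathsf C}\,\forall\,\forall^{\mathsf C}.$$

**Example 1.** The sentence $\forall x.\exists^{\mathsf B}a.\exists y.\forall^{\mathsf B}z.\,\psi$ is leak-free. It says that, against each strategy for $z$, Eloise has a strategy for $a$ such that every $x$ admits some $y$, chosen with foresight, that satisfies $\psi$. Replacing the last quantifier by $\exists^{\mathsf B}z$ creates a leak.

## III. Quantification Games

We first associate a perfect-information game with every causal prefix, and then reduce leak-free prefixes to causal ones.

### A. Quantification Game for Causal Prefixes

A *rule* for a causal quantifier is a Boolean function $f$ of the current valuation of the propositions in scope that does not depend on those in $P_{\mathsf S}$. The functors for that quantifier are exactly the maps from finite sequences of valuations to rules: the value at time $t$ is obtained by applying to $\chi_t$ the rule selected by $\chi_{<t}$. We use the notations $\xi[f]$ and $f^{-1}U$ for valuations as we did for assignments.

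**Construction 1 (Causal Quantification Game).** Let $\wp=\mathsf Q_1^{\Theta_1}p_1\cdots \mathsf Q_n^{\Theta_n}p_n$ be a causal prefix over $\emptyset$. Let $m_0$ be the unique predicate over $\mathrm{Val}(\emptyset)$, and define predicates over $\mathrm{Val}(\{p_1,\dots,p_i\})$ by
$$m_i(U)\iff \mathsf Q_i f.\ m_{i-1}(f^{-1}U),$$
where $f$ ranges over the rules for $p_i$. Set $m_\wp=m_n$. In each round of the game $\mathcal G(m,\Psi)$, Eloise chooses a set $U$ with $m(U)$, and Abelard chooses a valuation in $U$. Eloise wins if the sequence of valuations belongs to $\Psi$.

**Example 2.** Let $\wp=\forall^{\mathsf B}p.\exists^{\mathsf B}q.\exists^\Theta r$, with $\Theta=\langle\mathsf B:\{q\};\mathsf S:\{p\}\rangle$. Then $\wp\,\mathsf G(r\leftrightarrow p)$ is satisfiable, since $q$ can relay the current value of $p$, whereas $\wp\,\mathsf G((r\leftrightarrow p)\wedge q)$ is not. If the players instead assigned their propositions openly, in any fixed order within each round, the two objectives would have the same winner.

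**Theorem 1 (Game-Theoretic Semantics).** *For every causal prefix $\wp$ over $\emptyset$ and Borel property $\Psi$, $(I\cdot\wp)(\Psi)$ holds iff Eloise wins $\mathcal G(m_\wp,\Psi)$.*

The proof removes the last quantifier. If it is existential, its functor can be merged with a strategy of Eloise. If it is universal, determinacy lets us exchange the players first.

### B. Eliminating Unrestricted Quantifiers

Consider a suffix $\forall y.\exists^{\mathsf B}z$, preceded by quantifiers that produce a word $w$. Once a functor for $z$ is fixed, the set of words $w$ for which every $y$ satisfies the matrix is a priori only coanalytic, so Theorem 1 does not apply. We shall replace the functor by one that remembers the history of $y$ only through the state of an automaton. The new functor must succeed on every $w$ on which the old one did, without knowing the future of $w$.

We use parity automata with priorities on states. A sequence of priorities is *rejecting* if the largest one occurring infinitely often is odd. Let $O_j(\pi)$ be the set of positions of priority $j$ in a sequence $\pi$.

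**Definition 4 (Danger Order).** Let $\pi\neq\pi'$ be sequences over a finite set of priorities, either finite and of equal length, or infinite and differing at finitely many positions. Let $j$ be the largest priority for which the symmetric difference $D=O_j(\pi)\triangle O_j(\pi')$ is non-empty. Then $\pi\prec\pi'$ if either $j$ is odd and $\min D\in O_j(\pi')$, or $j$ is even and $\max D\in O_j(\pi)$.

On words of a fixed length, this is a lexicographic product of linear orders, hence a linear order. It is preserved by appending a common suffix. Its purpose is that rejection survives limits of increasing chains.

**Lemma 3 (Limits).** *Let $\pi^0\preceq\pi^1\preceq\cdots$ be infinite sequences, with $\pi^0$ rejecting. If every finite prefix of $\pi^*$ is a prefix of $\pi^t$ for infinitely many $t$, then $\pi^*$ is rejecting.*

When several histories of $y$ reach the same state, Eloise can thus continue as she would after the most dangerous one. Her choices at each instant then fit in a finite table indexed by states. We treat such tables as letters, a standard device for alternating automata [21], [7].

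**Lemma 4 (Quantifier Elimination).** *Let $\wp=\forall\vec y.\exists^{\Theta_1}z_1\cdots\exists^{\Theta_k}z_k$ be a prefix over $P$ whose universal quantifiers are unrestricted and whose existential ones are causal. From an ω-regular $\Psi$, one can compute fresh propositions $\vec g$ and an ω-regular $\Psi'$ such that $\wp\Psi\equiv\exists^{\mathsf S}\vec g.\,\Psi'$.*

In a leak-free prefix, this lemma or its dual removes every unrestricted quantifier that is not already handled by Lemma 2.

**Theorem 2 (Causal Normal Form).** *From a leak-free uniform prefix $\wp$ over $P$ and an ω-regular $\Psi$, one can compute a causal prefix $\wp'$ over $P$ and an ω-regular $\Psi'$ such that $L(\wp\Psi)=L(\wp'\Psi')$. For each fixed type, the computation takes elementary time.*

## IV. Counters & Tilings

We now describe the two mechanisms that lead to undecidability.

### A. Counting through a Leak

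Let $\Delta$ be a finite alphabet, each letter of which carries an instruction $\mathrm{inc}_c$, $\mathrm{dec}_c$, or $\mathrm{rst}_c$ that increments, decrements, or resets a counter $c$. A word $\rho\in\Delta^\omega$ is *feasible* if executing it from zero counters never makes a counter negative.

In the next formula, Eloise announces instructions on $a$ while $y$ stays false. Abelard copies them on $b$, and can challenge a decrement by raising $k$. Eloise must then point with $y$ to an earlier increment that pays for it. She may use foresight to do so, but must also mark the decrement on $e$ before that variable sees the challenge. This prevents her from using an increment twice.

**Construction 2 (Counter Formula).** Let $x=(b,k)$ and $z=(a,e)$ range over $\Delta\times\mathbb B$, and let $y$ be Boolean. Write $b'(t)=b(t+1)$ and $k'(t)=k(t+1)$, which LTL can refer to by $\mathsf X$. With $\mathrm{dec}$ standing for a decrement of any counter, define
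$$\begin{aligned}
\mathit{ask}&=(b'=a)\ \mathsf U\ \big(b'=a\wedge \mathrm{dec}(b')\wedge k'\big),\\
\mathit{use}_c&=(\neg e\wedge\neg\mathrm{rst}_c(b'))\ \mathsf U\ \big(e\wedge\mathrm{dec}_c(b')\wedge k'\big),\\
\mathit{pay}_c&=\neg y\ \mathsf U\ \big(y\wedge\mathsf{XG}\neg y\wedge\mathrm{inc}_c(b')\wedge\mathsf X\,\mathit{use}_c\big).
\end{aligned}$$
For an LTL formula $\theta$ over $a$ and a set $P$ of further propositions, let
$$\Phi_\theta=\forall x.\exists y.\exists^{\mathsf B}z.\ \Big((\mathsf G\neg y\wedge\theta\wedge\neg\mathit{ask})\vee\bigvee_c\mathit{pay}_c\Big).$$

**Lemma 5 (Feasibility).** *For $\chi\in\mathrm{Asg}(P)$, we have $\chi\in L(\Phi_\theta)$ iff $\chi[a\mapsto\rho]$ satisfies $\theta$ for some feasible $\rho$.*

Letting $\theta$ describe the accepting paths of a Büchi automaton, we can express recurrent reachability for counter machines with resets.

**Theorem 3 (Undecidability I).** *Satisfiability is undecidable for the sentences $\forall\vec x.\exists y.\exists^{\mathsf B}\vec z.\,\psi$, with $\psi$ in LTL.*

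### B. Branching through a Conjunction

To refute $\forall^{\mathsf B}u.\exists^{\mathsf B}n.\,\psi$, Abelard answers each functor for $n$ with a functor for $u$. In a conjunction of two such formulae, he must give the two answers independently, as under a Henkin quantifier.

**Lemma 6 (Branching).** *For $i\in\{1,2\}$, let $\varphi_i=\forall^{\mathsf B}u_i.\exists^{\mathsf B}n_i.\,\psi_i$, with $\psi_i$ in LTL. Set $W_i(F,G)=G^{-1}F^{-1}L(\psi_i)$, for behavioral functors $F$ for $n_i$ and $G$ for $u_i$. Then $\mathfrak X\not\models^{\exists\forall}\varphi_1\wedge\varphi_2$ iff there are maps $h_i$, from such functors $F$ to such functors $G$, for which*
$$M_{\mathfrak X}\big(W_1(F_1,h_1(F_1))\cap W_2(F_2,h_2(F_2))\big)$$
*is false for all $F_1,F_2$.*

We let $F_i$ describe a point of the grid and $h_i(F_i)$ a tile. A *tiling system* is a non-empty finite set $T$ with relations $C_{10},C_{01}\subseteq T^2$. Let $C_{00}$ be equality and $C_{11}=T^2$. A *tiling* is a map $f\colon\mathbb N^2\to T$ with $(f(r),f(r+d))\in C_d$ for all $r\in\mathbb N^2$ and $d\in\{0,1\}^2$. Whether a tiling exists is undecidable [5].

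Let $A=\{0,1\}^2\times\{0,1,2\}^2$. The *code* of a point $r=(r_1,r_2)$ with *tag* $\lambda\in\{0,1\}^2$ is the word over $A$ with tracks $\lambda^\omega$, $0^{r_1}12^\omega$, and $0^{r_2}12^\omega$. Set
$$E_0=\{(0,0),(1,1),(2,2)\},\qquad E_1=\{(0,0),(1,0),(2,1),(2,2)\}.$$
Two letters $(\lambda,j_1,j_2)$ and $(\lambda',j_1',j_2')$ have *offset* $d=\lambda\oplus\lambda'$. They are *aligned* if $(j_1,j_1')\in E_{d_1}$ and $(j_2,j_2')\in E_{d_2}$. A *report* is a tuple $(a_1,\kappa_1,a_2,\kappa_2)\in(A\times T)^2$ such that $a_1,a_2$ are aligned and $(\kappa_1,\kappa_2)\notin C_d$, where $d$ is their offset.

**Construction 3 (Tiling Sentence).** Let $x$ range over $\{0,1\}$, $s$ over the reports and a blank $\Box$, $u_i$ over $T$, and $n_i$ over $A$. Let $\psi_i$ be an LTL formula stating that:

- (a) if $x=0^\omega$, then $s=\Box^\omega$ and $n_i$ is a code;
- (b) if $x$ begins with $0^{t+1}1$, for some $t\ge0$, then $s(t+2)$ is a report with $a_i=n_i(t)$;
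- (c) if $x$ begins with $01$, then $s(2)$ is a report with $\kappa_i=u_i(1)$.

Define
$$\Phi_T=\forall^{\mathsf B}x.\exists^{\mathsf B}s.\ \big((\forall^{\mathsf B}u_1.\exists^{\mathsf B}n_1.\,\psi_1)\wedge(\forall^{\mathsf B}u_2.\exists^{\mathsf B}n_2.\,\psi_2)\big).$$

Eloise writes two points along $x=0^\omega$. Abelard can inspect any position of the two codes, but only after it has been written. The reports certify that the points are equal or adjacent and that their tiles are incompatible.

**Theorem 4 (Undecidability II).** *$\Phi_T$ is satisfiable iff no tiling exists. Hence, satisfiability is undecidable for sentences whose specifications are all $\mathsf B$ and whose only connective outside LTL subformulae is one conjunction.*

## V. Decision Problems & Expressiveness

We can now combine the results of the last two sections.

### A. Decision Procedures

One round of Construction 1 has doubly exponential size in the number of propositions. A deterministic automaton for the matrix may already be that large, so the bound of [1] is preserved. For model checking, both the formula and the structure are part of the input.

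**Theorem 5 (Causal Prefixes).** *Satisfiability, universal model checking, and existential model checking are 2ExpTime-complete for formulae $\wp\psi$ with $\wp$ causal and $\psi$ in LTL. This remains true if $\wp$ is followed by a block of unrestricted quantifiers of a single polarity.*

The next theorem is our main result.

**Theorem 6 (Dichotomy).** *For formulae of any given type $\tau$:*

1. *satisfiability of sentences is decidable iff $\tau$ is leak-free;*
2. *universal model checking is decidable iff $\forall\tau$ is leak-free;*
3. *existential model checking is decidable iff $\exists\tau$ is leak-free.*

*For each problem, one algorithm covers all decidable cases and takes elementary time for each fixed type. The undecidable cases remain so when every causal quantifier has specification $\mathsf B$.*

No elementary bound holds for all leak-free types together, since they include the prefixes of QPTL [27]. Moreover, by Theorem 4, no algorithm turns arbitrary sentences with behavioral quantifiers into equisatisfiable leak-free prenex ones.

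### B. Expressive Power

The same pattern marks the boundary of ω-regularity.

**Theorem 7 (Expressiveness).** *If $\tau$ is leak-free, the language of every formula of type $\tau$ is effectively ω-regular. Otherwise, some formula of type $\tau$ has a language that is not ω-regular.*

Regularity allows us to nest leak-free prefixes, which covers some non-uniform prefixes as well. The game quantifier of [16], [17] is the case of a layer $\forall\vec x.\exists^{\Theta}\vec y$ with $\Theta=\langle\mathsf B:\vec x,\vec y;\ \mathsf S:\emptyset\rangle$.

**Corollary 1 (Layered Prefixes).** *Satisfiability is decidable for sentences $\wp_1\cdots\wp_r\psi$, with $\psi$ in LTL, in which each $\wp_i$ is uniform and leak-free as a prefix over $\emptyset$, and its specifications mention no proposition bound in $\wp_1\cdots\wp_{i-1}$.*

## VI. Discussion

The behavioral fragment of [1] lies inside a much larger decidable class. Hiding parts of the present does not affect its complexity. Unrestricted quantifiers can be added as long as no leak arises, and this condition is exact for both satisfiability and regularity. Connectives between quantified formulae are a separate source of undecidability.

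We leave two questions open. Specifications that hide the future of only some propositions in scope are not classified beyond Corollary 1. We have also not determined the exact complexity of each leak-free type outside Theorem 5.

## Appendix

### A. Proofs for Section II

**Proof of Lemma 1 (Functor Form).** Some choice function on $\mathfrak X$ has its image inside $\Psi$ iff every $X\in\mathfrak X$ meets $\Psi$. Thus $M_{\overline{\mathfrak X}}=\overline{M_{\mathfrak X}}$. By the definition of extension, $M_{\mathrm{ext}_\Theta(\mathfrak X,p)}=M_{\mathfrak X}\cdot\exists^\Theta p$.

For a single existential quantifier, take $\mathfrak Y=\mathrm{ext}_\Theta(\mathfrak X,p)$. For a universal one, take the dual of $\mathrm{ext}_\Theta(\overline{\mathfrak X},p)$, whose predicate is $M_{\mathfrak X}\cdot\forall^\Theta p$ by (2). By Definition 1 and Double Dualization,
$$\mathfrak X\models^{\exists\forall}\forall^\Theta p.\varphi\iff \mathrm{ext}_\Theta(\overline{\mathfrak X},p)\models^{\forall\exists}\varphi\iff\mathfrak Y\models^{\exists\forall}\varphi.$$
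Induction on $\wp$ proves the first assertion. The equivalence for the flag $\exists\forall$ follows from Item 1 of Definition 1. The other follows by applying it to $\overline{\mathfrak X}$. ∎

**Proof of Lemma 2 (Pointwise Evaluation).** Fixing the $P$-component of the argument to $\chi$ turns a $\Theta$-functor $F$ into a $\Theta$-functor $F_\chi$ over the remaining propositions, and every such functor arises in this way. Whether $\chi[F_1]\cdots[F_n]\in\Psi$ depends on the $F_i$ only through the $(F_i)_\chi$. Item 1 follows from (1).

If $\Theta$ mentions no proposition of $P$, the functors $F_\chi$ can be chosen independently for different $\chi$. Hence, for every condition $C$,
$$\mathsf QF.\ M(\{\chi\mid C(\chi,F_\chi)\})\iff M(\{\chi\mid \mathsf QF'.\ C(\chi,F')\}).$$
One direction is monotonicity. For the other, choose for each $\chi$ a witness (if $\mathsf Q=\exists$) or a counterexample (if $\mathsf Q=\forall$) whenever there is one. Applying this to $F_1,\dots,F_n$ in turn in (1) gives Item 2.

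Item 3 holds because constant functors meet every specification. ∎

### B. Proofs for Section III

**Proof of Theorem 1 (Game-Theoretic Semantics).** Write $m^\omega(\Psi)$ if Eloise wins $\mathcal G(m,\Psi)$. Under a fixed strategy, her earlier moves are determined by Abelard's. A strategy is thus a map $\sigma$ from finite sequences of valuations to sets satisfying $m$. It wins if $\Psi$ contains every *consistent* word, i.e., every $w$ with $w_t\in\sigma(w_{<t})$ for all $t$.

*Claim. For Borel $\Psi$, exactly one of $m^\omega(\Psi)$ and $\overline m^{\,\omega}(\Psi^c)$ holds.*

If $m(U)$ and $\overline m(U')$, then $U\cap U'\ne\emptyset$. So any two strategies for the two games have a common consistent word, and they cannot both win.

If $m^\omega(\Psi)$ fails, Abelard has a winning strategy in $\mathcal G(m,\Psi)$, since games with Borel payoff are determined [18]. At any history of that game, let $U'$ be the set of his replies to the legal moves of Eloise. Then $\overline m(U')$ holds, as otherwise Eloise could play the complement of $U'$ and receive a reply outside $U'$. In $\mathcal G(\overline m,\Psi^c)$, Eloise maintains such a history and plays $U'$. When $\xi\in U'$ is chosen, she extends the history by a move whose reply is $\xi$, followed by $\xi$. The resulting word is produced by Abelard's winning strategy, so it lies in $\Psi^c$. This proves the claim.

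We proceed by induction on the length of $\wp$, the empty prefix being trivial. Let $\wp=\wp'.\exists^\Theta p$. Causal functors are continuous, so each $F^{-1}\Psi$ is Borel. By induction, it suffices to show that
$$\exists F.\ m_{\wp'}^\omega(F^{-1}\Psi)\iff m_\wp^\omega(\Psi).$$

Suppose that $\sigma'$ wins $\mathcal G(m_{\wp'},F^{-1}\Psi)$. For a history $u$, let $v$ be $u$ with $p$ erased, and let $f$ be the rule that $F$ selects at $v$. Set $\sigma(u)=\{\xi[f]\mid\xi\in\sigma'(v)\}$. This is legal, because $f^{-1}\sigma(u)=\sigma'(v)$. Every word consistent with $\sigma$ is $w[F]$ for some $w$ consistent with $\sigma'$, so it belongs to $\Psi$.

Conversely, let $\sigma$ win $\mathcal G(m_\wp,\Psi)$. For each history $u$, choose a rule $f_u$ with $m_{\wp'}(f_u^{-1}\sigma(u))$. Lift histories without $p$ by $\widehat\varepsilon=\varepsilon$ and $\widehat{v\xi}=\widehat v\cdot\xi[f_{\widehat v}]$. Let $F$ select $f_{\widehat v}$ at $v$, and set $\sigma'(v)=f_{\widehat v}^{-1}\sigma(\widehat v)$. If $w$ is consistent with $\sigma'$, then $w[F]$ is consistent with $\sigma$. Hence $\sigma'$ wins $\mathcal G(m_{\wp'},F^{-1}\Psi)$.

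Finally, suppose that $\wp$ ends with a universal quantifier. The case just proved applies to $\overline\wp$, and $m_{\overline\wp}=\overline{m_\wp}$ by construction. By (2) and the claim,
$$(I\cdot\wp)(\Psi)\iff\neg(I\cdot\overline\wp)(\Psi^c)\iff\neg\, m_{\overline\wp}^\omega(\Psi^c)\iff m_\wp^\omega(\Psi).\qquad∎$$

**Proof of Lemma 3 (Limits).** Let $\ell$ be the largest priority occurring infinitely often in $\pi^0$, which is odd. Each $\pi^t$ differs from $\pi^0$ at finitely many positions. So $O_\ell(\pi^t)$ is infinite, and $O_k(\pi^t)$ is finite for $k>\ell$.

Call $k$ *stable* if $O_k(\pi^t)$ is eventually constant in $t$. Its eventual value is then $O_k(\pi^*)$. If all $k\ge\ell$ are stable, we are done. Otherwise, let $j\ge\ell$ be the largest unstable priority. Every $k>j$ occurs finitely often in $\pi^*$. After discarding finitely many $\pi^t$, the sets $O_k(\pi^t)$ with $k>j$ never change, so every change of $O_j(\pi^t)$ obeys the clause for $j$ in Definition 4.

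If $j$ were even, then $j>\ell$, and the natural number $\sum_{i\in O_j(\pi^t)}2^i$ would strictly decrease at each of infinitely many changes. So $j$ is odd, and the characteristic sequences of the sets $O_j(\pi^t)$ are lexicographically non-decreasing. Their prefixes of any fixed length are eventually constant. They therefore converge to the characteristic sequence of $O_j(\pi^*)$, and none of them exceeds it.

Suppose that $O_j(\pi^*)$ is finite. For all large $t$, the set $O_j(\pi^t)$ contains it and is lexicographically no larger, so the two sets are equal. This contradicts the instability of $j$. Thus the odd priority $j$ is the largest one occurring infinitely often in $\pi^*$. ∎

**Proof of Lemma 4 (Quantifier Elimination).** Let $\Sigma$, $Y$, and $Z$ be the sets of valuations of $P$, $\vec y$, and $\vec z$. Let $R$ be the finite set of maps $\Sigma\times Y\to Z$ obtained by applying in turn one rule for each of $z_1,\dots,z_k$. A *policy* is a map $F\colon(\Sigma\times Y)^*\to R$. On input $(w,y)$, it outputs $F(w_{<t},y_{<t})(w_t,y_t)$ at time $t$.

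Policies induce the same input-output maps as tuples of functors for $\vec z$, because, under a fixed tuple, the past of $\vec z$ is determined by that of $w$ and $y$. Let $W_F$ be the set of those $w$ such that, for all $y$, the word formed by $w$, $y$, and the output of $F$ is in $\Psi$. By Lemma 2,
$$(M\cdot\wp)(\Psi)\iff\exists F.\ M(W_F).\tag{3}$$

Take a complete deterministic parity automaton for $\Psi$, with states $Q$, initial state $q_0$, transition function $\delta$, and priority function $\Omega$. Choose $\vec g$ and a surjection from its valuations onto the set $R^Q$ of *tables*. Let $\Psi'$ contain $(w,g)$ iff, for every $y\in Y^\omega$, the run
$$q_{t+1}=\delta\big(q_t,\ (w_t,\ y_t,\ g_t(q_t)(w_t,y_t))\big)\tag{4}$$
is accepting. A nondeterministic parity automaton recognizes the complement of $\Psi'$ by guessing $y$, so $\Psi'$ is effectively ω-regular.

Strongly behavioral functors for $\vec g$ induce exactly the maps $G\colon\Sigma^*\to R^Q$. Let $W'_G$ contain those $w$ for which $(w,g)\in\Psi'$, where $g_t=G(w_{<t})$. Then
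$$(M\cdot\exists^{\mathsf S}\vec g)(\Psi')\iff\exists G.\ M(W'_G).\tag{5}$$
Each $G$ yields a policy $F$ with $W_F=W'_G$, which tracks the run (4) and selects $G(w_{<t})(q_t)$. By (3), (5), and monotonicity, it remains to find, for each policy $F$, a map $G$ with $W_F\subseteq W'_G$.

Fix $F$. Words $u\in\Sigma^t$ and $v\in Y^t$, together with the outputs of $F$, determine a run with $t+1$ states. Let $q(u,v)$ be its last state and $\pi(u,v)$ its sequence of priorities. We define sets $H_u\subseteq Y^{|u|}$ of *survivors*, starting from $H_\varepsilon=\{\varepsilon\}$. For $a\in\Sigma$, the *candidates* for $H_{ua}$ are the words $vb$ with $v\in H_u$ and $b\in Y$. For each state of the form $q(ua,vb)$, keep exactly one candidate reaching it, with $\pi(ua,vb)$ maximal in the danger order.

Set $G(u)(q)=F(u,v)$ if $v\in H_u$ and $q(u,v)=q$. If no survivor reaches $q$, choose the value arbitrarily.

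Let $w\notin W'_G$, and let $y$ make the run (4) rejecting. We show by induction that each $q_t$ is reached by a survivor $v_t\in H_{w_{<t}}$. Take $v_0=\varepsilon$. Given $v_t$, we have $G(w_{<t})(q_t)=F(w_{<t},v_t)$, so the candidate $v_ty_t$ reaches $q_{t+1}$. Hence $v_{t+1}$ exists, and
$$\pi(w_{\le t},v_ty_t)\preceq\pi(w_{\le t},v_{t+1}).\tag{6}$$
Define
$$\pi^t=\pi(w_{<t},v_t)\,\Omega(q_{t+1})\,\Omega(q_{t+2})\cdots.$$
The sequence $\pi^0$ is rejecting. Appending $\Omega(q_{t+2})\Omega(q_{t+3})\cdots$ to both sides of (6) gives $\pi^t\preceq\pi^{t+1}$.

By König's lemma, there is $y^*\in Y^\omega$ each of whose finite prefixes is a prefix of infinitely many $v_t$. Let $\pi^*$ be the priority sequence of the run determined by $w$, $y^*$, and $F$. Each of its finite prefixes is a prefix of $\pi^t$ for infinitely many $t$. By Lemma 3, $\pi^*$ is rejecting, so $w\notin W_F$. ∎

**Proof of Theorem 2 (Causal Normal Form).** Write $\wp=\wp_0\wp_1\wp_2\wp_3$, choosing the possibly empty factors in the following order:

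- $\wp_0$ is the longest initial segment of a single polarity;
- $\wp_3$ is the longest unrestricted final segment of the remainder;
- $\wp_1$ is the longest causal initial segment of what is left;
- $\wp_2$ is the rest.

By Lemma 2, each block of $\wp_3$ acts on the matrix as a projection or its dual. These operations preserve ω-regularity, so we can remove $\wp_3$.

If $\wp_2$ is non-empty, it begins with an unrestricted quantifier and ends with a causal one. By duality, assume that it begins with $\forall$. Every quantifier outside $\wp_0$ is preceded by one of the opposite polarity. As there is no leak, no unrestricted quantifier of $\wp_2$ is followed by a causal one of the same polarity. So all causal quantifiers of $\wp_2$, including the last one, are existential. In turn, all its unrestricted quantifiers are universal.

Thus $\wp_2$ is a concatenation of prefixes of the form in Lemma 4. Apply that lemma to the last of them. The resulting block $\exists^{\mathsf S}\vec g$ joins the existential block before it, and we repeat until $\wp_2$ has been replaced by a causal prefix.

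By Items 1 and 3 of Lemma 2, the predicate $M_\chi\cdot\wp_0$ does not depend on the specifications in $\wp_0$. Replacing them all by $\mathsf B$ preserves the language and makes the whole prefix causal. Each step takes elementary time, and the number of steps is bounded in terms of the length of the type. ∎

### C. Proofs for Section IV

**Proof of Lemma 5 (Feasibility).** A *matching* for $\rho$ is an injection $\mu$ that maps each position $t$ decrementing a counter $c$ to a position $\mu(t)<t$ incrementing $c$, with no reset of $c$ in between. A word is feasible iff it has a matching. Indeed, in a feasible word we can match the $i$-th decrement of $c$ since its last reset, or since the start, with the $i$-th increment. Conversely, a matching shows that those decrements never outnumber those increments.

By Lemmata 1 and 2, $\chi\in L(\Phi_\theta)$ iff there is a behavioral functor $F$ from $(x,y)$ to $z$ such that, for every $x$, some $y$ makes the matrix true under $\chi$.

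Suppose that $\rho$ satisfies $\theta$ under $\chi$ and has a matching $\mu$. Let $F$ output $a=\rho$, and make $e(t)$ true iff $\rho_t$ is a decrement and $y(\mu(t))$ is true. This functor is behavioral. Given $x$, the truth of $\mathit{ask}$ does not depend on $y$. If it is false, take $y=\bot^\omega$. Otherwise, there is $t$ such that $b'$ agrees with $\rho$ up to $t$, $\rho_t$ decrements some $c$, and $k'(t)$ is true. Make $y$ true only at $\mu(t)$. By injectivity, $e$ is true only at $t$, so $\mathit{pay}_c$ holds.

Conversely, let $F$ be a witnessing functor. Fix $x(0)$, and describe the rest of $x$ by $(b',k')$. The output at time $t$ depends only on $b'$ and $k'$ strictly before $t$, and on $y$ up to $t$. We can therefore define $\rho$ recursively so that $F$ outputs $a=\rho$ on the input $b'=\rho$, $k'=y=\bot^\omega$. For this $x$, no $\mathit{pay}_c$ can hold, whatever $y$ is. So the first disjunct holds with $y=\bot^\omega$, and $\rho$ satisfies $\theta$ under $\chi$.

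Let $\rho_t$ decrement $c$. Consider the input with $b'=\rho$ and $k'$ true only at $t$. For $y=\bot^\omega$, the output $a$ still agrees with $\rho$ up to $t$, so $\mathit{ask}$ holds. The first disjunct thus fails for every $y$. Hence some $y$, true at a single position that we call $\mu(t)$, satisfies one of the other disjuncts. Since $k'$ is true only at $t$, that disjunct is $\mathit{pay}_c$. It follows that $\mu(t)<t$, that $\rho_{\mu(t)}$ increments $c$, that no reset of $c$ lies in between, and that $t$ is the first position after $\mu(t)$ where $e$ is true.

The outputs up to time $t$ do not change if $k'$ is replaced by $\bot^\omega$. So $t$ is the first position after $\mu(t)$ where $F$ makes $e$ true on the input with $b'=\rho$, $k'=\bot^\omega$, and $y$ true only at $\mu(t)$. This recovers $t$ from $\mu(t)$. Hence $\mu$ is injective, and $\rho$ is feasible. ∎

**Proof of Theorem 3 (Undecidability I).** We recall the budget argument of [19]. It is undecidable whether a deterministic machine with two counters $c_1,c_2$, started at zero, halts [20]. We may assume that it empties both counters before halting.

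Build a finite graph whose edges carry instructions over $c_1$, $c_2$, and a budget counter $c_0$. It contains the states of the machine, a new start state, and intermediate states as needed.

- The start state has a loop $\mathrm{inc}_{c_0}$ and an edge $\mathrm{rst}_{c_1}$ to the initial state of the machine.
- An increment of $c_i$ becomes $\mathrm{dec}_{c_0}$ followed by $\mathrm{inc}_{c_i}$.
- A decrement of $c_i$ becomes $\mathrm{dec}_{c_i}$ followed by $\mathrm{inc}_{c_0}$.
- The zero branch of a test of $c_i$ becomes $\mathrm{rst}_{c_i}$.
- The halting state leads back to the initial state through $\mathrm{rst}_{c_1}$ and $\mathrm{rst}_{c_2}$.

Let $\Delta$ be the set of edges. Let $\theta$ say that $a$ is a path from the start state that visits the halting state infinitely often.

If the machine halts, a feasible such path first loads a sufficient budget and then repeats the halting computation forever. Conversely, take a feasible such path. Measured at states of the machine, $c_0+c_1+c_2$ never increases, and it decreases whenever a non-zero counter is reset. So, from some point on, only zero counters are reset. Any later complete pass from a restart to the halting state begins with $c_1=c_2=0$ and respects all tests. Hence the machine halts.

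By Lemma 5, $\Phi_\theta$ is satisfiable iff the machine halts. ∎

**Proof of Lemma 6 (Branching).** Given $h_i$, call a set $X$ of assignments *$i$-bad* if $X\not\subseteq W_i(F,h_i(F))$ for all $F$. By Lemma 1, a hyperassignment $\mathfrak X_i$ fails $\varphi_i$ under the flag $\exists\forall$ iff, for every $F$, there is $G$ such that no member of $\mathfrak X_i$ is included in $W_i(F,G)$. Equivalently, for some $h_i$, all its members are $i$-bad. This last condition also holds for the empty set.

By Item 3 of Definition 1, the conjunction therefore fails iff there are $h_1,h_2$ for which every $X\in\mathfrak X$ is $1$-bad or $2$-bad. A set $X$ is neither exactly when it is included in $W_1(F_1,h_1(F_1))\cap W_2(F_2,h_2(F_2))$ for some $F_1,F_2$. ∎

**Proof of Theorem 4 (Undecidability II).** For $d\in\{0,1\}$, the words $0^i12^\omega$ and $0^{i'}12^\omega$ are related by $E_d$ at all positions iff $i'=i+d$. Hence the codes of $r$ with tag $\lambda$ and of $r'$ with tag $\lambda'$ are aligned at all positions iff
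$$r'=r+(\lambda\oplus\lambda').\tag{7}$$

Say that behavioral functors $F_1,F_2,F_s$ *beat* a pair $(h_1,h_2)$ if, for every $x$, both $\psi_i$ hold when $s$ is computed by $F_s$, $u_i$ by $h_i(F_i)$, and $n_i$ by $F_i$. By Lemma 1, applied to $\forall^{\mathsf B}x.\exists^{\mathsf B}s$, and Lemma 6, $\Phi_T$ is unsatisfiable iff some pair cannot be beaten.

*A tiling yields an unbeatable pair.* Let $f$ be a tiling, and fix $\kappa_0\in T$. Given $F_i$, let $N_i$ be its output on $x=0^\omega$, $s=\Box^\omega$, $u_i=\kappa_0^\omega$. If $N_i$ is a code of a point $r$, let $h_i(F_i)$ output $f(r)$ at time $1$ when $x(1)=1$. In all other cases and at all other times, it outputs $\kappa_0$. This functor is behavioral.

Suppose that $F_1,F_2,F_s$ beat this pair. On $x=0^\omega$, condition (a) forces $s=\Box^\omega$, so $n_i=N_i$. It also forces $N_1,N_2$ to be codes, say of points $r,r'$ with tags $\lambda,\lambda'$.

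On $x=0^{t+1}1^\omega$, all variables take the same values up to time $t$ as on $0^\omega$, since all functors are behavioral. By (b) for both $i$, the letters $N_1(t)$ and $N_2(t)$ are the components $a_1$ and $a_2$ of one report, so they are aligned. By (7), $r'=r+d$ with $d=\lambda\oplus\lambda'$. For $t=0$, condition (c) shows that the tiles of that report are $f(r)$ and $f(r+d)$. Thus $(f(r),f(r+d))\notin C_d$, a contradiction.

*An unbeatable pair yields a tiling.* Let $(h_1,h_2)$ be unbeatable. For $r\in\mathbb N^2$, let $N^r$ be its code with tag $r\bmod 2$, and let $F^r$ be the constant functor with value $N^r$. Let $f_i(r)$ be the output of $h_i(F^r)$ at time $1$ when $x$ begins with $01$ and $s$ with $\Box\Box$. It is well defined, since $h_i(F^r)$ is behavioral.

Suppose that $(f_1(r),f_2(r+d))\notin C_d$ for some $r$ and $d$. The tags of $N^r$ and $N^{r+d}$ have offset $d$. By (7), for each $t$, the tuple
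$$\big(N^r(t),\ f_1(r),\ N^{r+d}(t),\ f_2(r+d)\big)$$
is a report. Let $F_s$ output it at time $t+2$ if $x$ begins with $0^{t+1}1$, and output $\Box$ in all other cases. Then $F_s$ is behavioral, and $F^r,F^{r+d},F_s$ satisfy (a), (b), and (c) for all $x$. So they beat the pair, a contradiction.

Hence $(f_1(r),f_2(r+d))\in C_d$ for all $r$ and $d$. Taking $d=(0,0)$ gives $f_1=f_2$, and this map is a tiling. ∎

### D. Proofs for Section V

We first reduce model checking to sentences, as is done in [1]. Let $\mathcal K$ be a Kripke structure over $P$, let $\vec p$ list $P$, and let
$$\Psi^{\mathcal K}=\Psi\cup\{\chi\mid\chi{\upharpoonright}P\notin L(\mathcal K)\}.$$
Extending an assignment does not alter its $P$-component. So (1) and Item 3 of Lemma 2 give
$$(M_{\{L(\mathcal K)\}}\cdot\wp)(\Psi)\iff(I\cdot\forall^{\mathsf B}\vec p\cdot\wp)(\Psi^{\mathcal K}).\tag{8}$$
By Lemma 1 and (2), existential model checking of $\wp\psi$ is the complement of universal model checking of $\overline\wp\neg\psi$. It therefore suffices to treat the universal version.

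**Proof of Theorem 5 (Causal Prefixes).** Let $N$ be the size of the input. The LTL matrix has a Büchi automaton with $2^{O(N)}$ states [28], hence a deterministic parity automaton with $2^{2^{O(N)}}$ states and $2^{O(N)}$ priorities [23]. By Lemma 2, a final unrestricted existential block can be projected away before determinization. For a universal block, do this with the negated matrix and complement the deterministic automaton.

For model checking, use (8), and take the product with the subset automaton of $\mathcal K$, sending the empty subset to an accepting sink. The bounds on states and priorities are unchanged.

We now have a causal prefix $\wp$ over $\emptyset$ with $n\le N$ quantifiers. There are $2^{2^n}$ sets of valuations and at most $\prod_{i=1}^n2^{2^{i-1}}\le2^{2^n}$ tuples of rules. So $m_\wp$ can be tabulated in time $2^{2^{O(N)}}$.

The product of the game of Construction 1 with the automaton is a parity game with $v=2^{2^{O(N)}}$ positions and $d=2^{O(N)}$ priorities. As the automaton is deterministic, the two games have the same winner. The product can be solved in time $v^{O(d)}=2^{2^{O(N)}}$ [29], and Theorem 1 gives the upper bounds.

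For the lower bounds, $\forall^{\mathsf B}\vec x.\exists^{\mathsf B}\vec y.\,\psi$ expresses LTL realizability, which is 2ExpTime-hard [26]. Satisfiability of a sentence coincides with either form of model checking on the one-state structure without propositions. ∎

**Proof of Theorem 6 (Dichotomy).** The three quantifiers of a leak have distinct kinds, so every prefix of a leak-free type is leak-free. Theorem 2 reduces a sentence with such a prefix to a causal prefix with an ω-regular matrix. The parity game in the preceding proof then decides it, in elementary time overall for a fixed type.

Suppose that $\tau$ has a leak, and leave all its other blocks empty. By Lemma 2, it is irrelevant whether the first remaining block is unrestricted or behavioral. Undecidability follows from Theorem 3, using (2) if the leak starts with an existential quantifier. This proves Item 1.

If $\forall\tau$ is leak-free, so is $\forall^{\mathsf C}\tau$, and the same procedure applies to the right-hand side of (8). Otherwise, either $\tau$ has a leak or it has the subsequence $\exists\,\exists^{\mathsf C}$. In the first case, Item 1 gives undecidability on the one-state structure. In the second, take the structure whose traces are all words over $\vec x$. Universal model checking of $\exists y.\exists^{\mathsf B}\vec z.\,\psi$ on it is the problem of Theorem 3. This proves Item 2, and Item 3 is its dual. ∎

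**Proof of Theorem 7 (Expressiveness).** For leak-free $\tau$, Theorem 2 lets us consider $L(\wp\Psi)$ with $\wp$ causal over $P$ and $\Psi$ ω-regular. Regard $\wp$ as a causal prefix over $\emptyset$. By Lemma 2 and Theorem 1, $\chi\in L(\wp\Psi)$ iff Eloise wins $\mathcal G(m_\wp,\Psi_\chi)$.

Take a deterministic parity automaton for $\Psi$ with transition function $\delta$. Define an alternating parity automaton over $\mathrm{Val}(P)$, with the same states and priorities, by
$$\delta'(q,a)=\bigvee_{U\,:\,m_\wp(U)}\ \bigwedge_{\xi\in U}\delta(q,(a,\xi)).$$
Its acceptance game on $\chi$ is $\mathcal G(m_\wp,\Psi_\chi)$. It thus recognizes $L(\wp\Psi)$, which is effectively ω-regular by the removal of alternation [21].

For the converse, take one counter, $\Delta=\{\mathrm{inc},\mathrm{dec}\}$, a free variable $w$ over $\Delta$, and $\theta=\mathsf G(a=w)$. By Lemma 5, $L(\Phi_\theta)$ is the set of feasible words. For $i<j$, it contains $\mathrm{inc}^j\mathrm{dec}^j\mathrm{inc}^\omega$ but not $\mathrm{inc}^i\mathrm{dec}^j\mathrm{inc}^\omega$. A deterministic automaton for it would need distinct states after all the words $\mathrm{inc}^i$, so it is not ω-regular. Making the first block behavioral preserves this language, and dualizing the formula complements it. This covers all four leaks. ∎

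**Proof of Corollary 1 (Layered Prefixes).** By Item 2 of Lemma 2, the last layer and its ω-regular matrix $\Psi$ can be replaced by the property $L(\wp_r\Psi)$. By Item 1, that property does not change if the propositions of the earlier layers are added to the specifications of the causal quantifiers of $\wp_r$. The layer is then uniform and leak-free over those propositions, so the property is effectively ω-regular by the preceding proof. Repeating this step removes all layers and leaves a property over $\emptyset$, whose non-emptiness decides the sentence. ∎
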